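\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Slow Recurrence in $[0,1]^d$ and the Failure of the Hurwitz Bound in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boshernitzan and Delecroix proved that no measure preserving map of the interval recurs more slowly than the golden rotation. We show that in high dimension rotations are no longer extremal. The largest ratio, over all norms on $\R^d$, between the optimal recurrence constant for measure preserving maps and the one for rotations tends to $2$. We also show that, for a suitable norm, an explicit odometer attains Boshernitzan's general bound up to a factor $1-O(\log d/d)$. Rotations stay a fixed distance below the bound for this norm, although its unit ball has a lattice packing of inverse polynomial density.
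\end{abstract}

\section{Introduction}
\subsection{Recurrence rates and Hurwitz constants}
Let $\mu$ denote Lebesgue measure. Call a norm $\rho$ on $\R^d$ \emph{normalized} if its unit ball has volume $2^d$. For a map $T\colon[0,1)^d\to[0,1)^d$ preserving $\mu$, put
\[
r_\rho(T,x)=\liminf_{n\to\infty}\ n^{1/d}\rho(T^nx-x).
\]
When $T$ is the rotation by $\alpha\in\R^d$ and $x$ lies in the open cube, this rate equals
\[
r_\rho(\alpha)=\liminf_{q\to\infty}\ q^{1/d}\min_{p\in\Z^d}\rho(q\alpha-p).
\]
Each norm therefore has a \emph{Hurwitz constant} and a \emph{recurrence constant},
\[
\cH(\rho)=\sup_\alpha r_\rho(\alpha)\qquad\text{and}\qquad
\cB(\rho)=\sup_T\ \operatorname*{ess\,sup}_x\ r_\rho(T,x),
\]
and $\cH(\rho)\le\cB(\rho)$. The following is known.

\begin{theorem}\label{thm:known}
\emph{(a)} \cite[Theorem 1.5]{B}, see also \cite[\S1.3]{BD}. Every normalized norm satisfies $\cB(\rho)\le1$.

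\emph{(b)} \cite{BD}. If $d=1$, then $\cB=\cH=1/\sqrt5$.
\end{theorem}

Boshernitzan and Delecroix point out that their proof of (b) does not appear to work when $d\ge2$. This leaves two questions. Does the Hurwitz constant still bound the recurrence of every measure preserving map? And how far is (a) from the truth in $\R^d$?

\subsection{Three results in high dimension}
Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ are positive and absolute, and ``large'' means larger than an absolute constant.

\begin{theorem}\label{thm:main}
For every large $d$ there is a normalized norm $\rho$ on $\R^d$ with
\[
\cB(\rho)\ge 1-Cd^{-1/6}\qquad\text{and}\qquad \cH(\rho)\le\tfrac12+Cd^{-1/6}.
\]
\end{theorem}

The number $\frac12$ cannot be lowered.

\begin{theorem}\label{thm:MH}
For large $d$, every normalized norm on $\R^d$ satisfies $\cH(\rho)\ge\frac12(800d)^{-1/d}$.
\end{theorem}

Together with Theorem~\ref{thm:known}(a), these results give the following.

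\begin{corollary}
As $d\to\infty$, with $\rho$ ranging over the normalized norms on $\R^d$,
\[
\sup_\rho\cB(\rho)\to1,\qquad \inf_\rho\cH(\rho)\to\frac12,\qquad \sup_\rho\frac{\cB(\rho)}{\cH(\rho)}\to2 .
\]
\end{corollary}

In Theorem~\ref{thm:main} the rotations fail at each scale separately. Our third result exhibits a different, arithmetic obstruction, which appears only when several scales are compared. It also gives a much better error term for $\sup_\rho\cB(\rho)$. The map $T_d$ is an explicit dyadic odometer, defined in Section~\ref{sec:pack}.

\begin{theorem}\label{thm:odometer}
For every large $d$ there is a normalized norm $\rho$ on $\R^d$ such that
\begin{enumerate}
\item $r_\rho(T_d,x)^d\ge c/(d^2\log d)$ for almost every $x$;
\item the unit ball of $\rho$ has a lattice packing of density at least $c/(d^2\log d)$;
\item $\cH(\rho)\le1-c$.
\end{enumerate}
In particular $\sup_\rho\cB(\rho)=1-O(\log d/d)$.
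\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:odometer} both rest on a packing result for the return vectors of $T_d$, proved in Section~\ref{sec:pack}. Section~\ref{sec:cube} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:rot} proves Theorem~\ref{thm:MH} and the last part of Theorem~\ref{thm:odometer}.

\subsection{Further comments}
\subsubsection*{Simultaneous approximation constants}
For the maximum norm, $\cH^d$ is the classical constant of simultaneous approximation. In the plane it lies between $2/7$ \cite{Ca} and $64/169$ \cite{No}, and its Euclidean analogue was determined in \cite{DM}. In higher dimension, upper bounds are due to Spohn \cite{Sp}. The classical lower bounds, going back to Furtw\"angler, come from number fields of small discriminant (see \cite{Ba}).

Theorem~\ref{thm:MH} plays the role of the Minkowski--Hlawka theorem for the region $|t|\rho(x)^d<1$. That theorem does not apply directly, because the region has infinite volume. Our proof follows the scheme of Peres and Schlag \cite{PS}; see \cite{Mo} for its other Diophantine uses.

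\subsubsection*{Odometers}
Boshernitzan \cite[\S7]{B} showed that his constant $1$ is optimal among abstract metric spaces. Shkredov \cite{Sh} developed such examples, using odometers on Cantor sets with specially built metrics. Here the metric must come from a norm, so that points with very different digits can be close and long carries must be controlled.

\subsubsection*{What remains open}
Our norms come from random constructions, and we have not estimated the first dimension in which $\cB>\cH$ occurs. The results do not decide whether $\cB=\cH$ in the plane, or for the maximum and Euclidean norms.

\section{A packing problem for the odometer}\label{sec:pack}
\subsection{Return vectors}
For $j=ad+i$ with $a\ge0$ and $0\le i<d$, let $g_j=(-1)^a2^{-a-1}e_{i+1}\in\R^d$. To a $2$-adic integer $\omega=\sum\omega_j2^j$ associate
\[
\pi(\omega)=(\tfrac13,\dots,\tfrac13)+\sum_{j\ge0}\omega_jg_j .
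\]
Thus the digits of $\omega$ are dealt out in turn to the binary expansions of the $d$ coordinates, and are complemented in every second round. We discard a null set of $\omega$, invariant under $\omega\mapsto\omega+1$, which contains $\Z$ and all $\omega$ for which $\pi(\omega)$ has a dyadic coordinate. Then $\pi$ is a measure preserving bijection onto a subset of $(0,1)^d$ of full measure. On this subset define $T_d(\pi(\omega))=\pi(\omega+1)$. Put
\begin{align*}
L_j&=\Z^d+\sum_{l<j}\Z g_l=2^{-a}\big(\tfrac12\Z^i\times\Z^{d-i}\big),\\
C_j&=\Big\{\delta g_\ell-\sum_{j\le l<\ell}g_l:\ \ell\ge j,\ \delta\in\{0,1\}\Big\}.
\end{align*}
Let $\Gamma\subset\R$ consist of the integers and of the numbers at distance at least $1/8$ from $\Z$.

\begin{lemma}\label{lem:carry}
\emph{(a)} If $1\le n<2^j$, then $T_d^nx-x$ is a nonzero element of $L_j+C_j$.

\emph{(b)} If $L_j$ has step $\beta$ in some coordinate, then that coordinate of every element of $L_j+C_j$ lies in $\beta\Gamma$.
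\end{lemma}

\begin{proof}
Adding $n$ changes the first $j$ digits and adds $0$ or $1$ to the $2$-adic integer formed by the others. This gives (a), since $\pi$ is injective.

The vectors $g_l$, $l\ge j$, that point in a given coordinate direction have entries $\pm\beta(\frac12,-\frac14,\frac18,\dots)$. So this coordinate of an element of $C_j$ is $\pm\beta$ times
\[
\tfrac13-\tfrac13(-\tfrac12)^b\qquad\text{or}\qquad\tfrac13-\tfrac56(-\tfrac12)^b\qquad(b\ge0).
\]
For $b\le2$ these numbers are $0,\frac12,\frac14$ and $-\frac12,\frac34,\frac18$. For $b\ge3$ they are within $\frac5{48}$ of $\frac13$. All of them lie in $\Gamma$.
\end{proof}

Part (b) is the reason for the alternating signs. Since $g_{j+d}=-g_j/2$, we have
\begin{equation}\label{eq:Dinf}
2^{j/d}(L_j+C_j)\setminus\{0\}\ \subset\ D_\infty:=\bigcup_{i<d}\ \bigcup_{\gamma\in C_i}\pm2^{i/d}(L_i+\gamma)\setminus\{0\}
\qquad\text{for all }j.
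\end{equation}
Call the sets in this union \emph{pieces}. Apart from the removal of the origin, a piece is a product of arithmetic progressions whose steps lie in $[\frac12,2]$ and have product $1$. Every nonzero coordinate of one of its points has absolute value at least $1/16$.

Let $\ell_0=d\lceil\log_2(2d^3)\rceil$, and let $D$ be the union of the pieces with $\ell\le\ell_0$. There are at most $J=4d(\ell_0+1)=O(d^2\log d)$ of them. The set $D$ is symmetric and contains $\Z^d\setminus\{0\}$. Dropping the terms $g_l$ with $l\ge\ell_0$ shows that
\begin{equation}\label{eq:trunc}
\text{each $w\in D_\infty$ satisfies $\|w-w_0\|_\infty\le d^{-3}$ for some $w_0\in D$.}
\end{equation}

\subsection{A common Voronoi cell}
We want a large convex body $V$ that does not overlap any of its translates by vectors of $D$. Define $s_0<1$ by $s_0^d=1/(32J)$. Note that $s_0\to1$ as $d\to\infty$.

\begin{proposition}\label{prop:cell}
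For large $d$ there is a Euclidean norm $|x|=\langle x,x\rangle^{1/2}$ on $\R^d$, whose unit ball has volume $1$, such that $|x|\le d^2\|x\|_\infty$ and
\begin{itemize}
\item[\em(a)] $\#\{w\in D:|w|\le s\}\le d^5s^d$ for $0<s\le100$;
\item[\em(b)] the symmetric convex body
\[
V=\{y:\ |y|\le s_0,\ \langle y,w\rangle\le\tfrac12|w|^2\text{ for all }w\in D\}
\]
has volume at least $s_0^d/2$.
\end{itemize}
\end{proposition}

\begin{proof}
We average over shears, as in the classical proofs of the Minkowski--Hlawka theorem (compare \cite{Ro}). Let $R$ be the radius of the standard Euclidean ball of volume $1$, so that $\sqrt d/5\le R\le\sqrt d/2$. Choose $\theta\in[0,1]^{d-1}$ uniformly at random and set
\[
Ax=\big(d(x_1+\theta_1x_d),\dots,d(x_{d-1}+\theta_{d-1}x_d),\ d^{1-d}x_d\big),\qquad |x|=\|Ax\|_2/R .
\]
Then $\det A=1$ and $|x|\le10d\|x\|_\infty$.

Let $E$ be a piece, and let $B\subset\{\|z\|_2\le100\sqrt d\}$ be a standard ball of radius at least $1$. We claim that
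\begin{equation}\label{eq:mean}
\mathbb E\,\#(AE\cap B)\le8\mu(B).
\end{equation}
A point of $E$ with $x_d=0$ has $\|Ax\|_2\ge d/16$ and does not contribute. Let $\beta_1,\dots,\beta_d$ be the steps of $E$, and let $f(u)$ be the volume of the section of $B$ at height $u$. The function $f$ is unimodal and $\max f\le d\mu(B)$.

Fix a value $x_d=\tau\ne0$. The vector $(x_l+\theta_l\tau)_{l<d}$ is uniform in a cube of side $|\tau|$. As $x$ varies in $E$, these cubes cover each point at most $\prod_{l<d}(|\tau|/\beta_l+1)$ times. So the points with $x_d=\tau$ contribute at most
\[
(1+2/|\tau|)^d\,\beta_d\,d^{1-d}f(d^{1-d}\tau).
\]
Comparing with an integral, the terms with $|\tau|\ge d$ sum to at most $e^2(\mu(B)+2d^{1-d}\max f)$. There are at most $5d$ other terms, and each is at most $2\cdot33^dd^{1-d}\max f$. This proves \eqref{eq:mean}.

By \eqref{eq:mean} and Markov's inequality, with probability $1-O(J/d^4)$ we have $\#\{w\in D:|w|\le s\}\le d^5s^d/2$ for all $s=2^{l/d-1}$, $0\le l\le8d$. This implies (a), since the count is zero at $s=1/2$.

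Now fix $z$ with $\|z\|_2\le s_0R$. If $A^{-1}z\notin V$, then $\|Aw-z\|_2<s_0R$ for some $w\in D$. By \eqref{eq:mean} this has probability at most $8Js_0^d=1/4$. By Fubini's theorem and Markov's inequality, (b) holds with probability at least $1/2$.
\end{proof}

We keep this Euclidean norm and this body $V$ for the rest of the paper. A ball of radius $s$ for $|\cdot|$ has volume $s^d$.

\subsection{The recurrence rate of the odometer}
For a symmetric convex body $K\subset\R^d$, let $\|\cdot\|_K$ be the norm with unit ball $K$. Its normalized multiple is $\rho_K=\frac12\mu(K)^{1/d}\|\cdot\|_K$. Proposition~\ref{prop:cell}(a) gives $|w|\ge d^{-5/d}\ge2/3$ on $D$. Hence $V$ contains the ball of radius $1/3$, and
\begin{equation}\label{eq:compare}
|x|\le\|x\|_V\le3|x| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:odometer}, parts 1 and 2]
Take $\rho=\rho_V$. By the definition of $V$ we have $\|w\|_V\ge2$ on $D$. So $\Z^d$ packs $V$ with density $\mu(V)\ge1/(64J)$. By \eqref{eq:trunc} and \eqref{eq:compare}, $\|w\|_V\ge2-3/d$ on $D_\infty$. If $2^{j-1}\le n<2^j$, Lemma~\ref{lem:carry} and \eqref{eq:Dinf} now give
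\[
n\,\rho(T_d^nx-x)^d\ge\tfrac12\mu(V)\big(1-\tfrac3{2d}\big)^d\ge\frac1{640J}.\qedhere
\]
\end{proof}

\section{Slow recurrence in the cube}\label{sec:cube}
In this section we prove Theorem~\ref{thm:main}. We enlarge $V$ in polynomially many directions, chosen so that every lattice acquires a short vector. We then conjugate the odometer so that its close returns become nearly orthogonal to all these directions.

\subsection{Meeting all lattices}
\begin{lemma}\label{lem:catch}
Let $\nu$ be large and let $W\subset\R^\nu$ be a symmetric convex body of volume $10$. There are $5\nu^4$ points $z_i\in W$ such that every lattice of covolume $1$ has a nonzero point in $W\cup\bigcup_i(z_i+W)$.
\end{lemma}

\begin{proof}
By John's theorem, after a volume preserving linear map, $W$ lies between two standard balls whose radii have ratio $\sqrt\nu$. Comparing volumes gives $\{\|x\|_2\le\frac15\}\subset W\subset\{\|x\|_2\le\nu\}$.

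By Hermite's inequality, a lattice of covolume $1$ has a basis whose lengths have product at most $(4/3)^{\nu^2/4}$. If the lattice meets $W$ only at $0$, all these lengths exceed $1/5$. By Cramer's rule it then equals $g\Z^\nu$ with $g$ in
\[
G=\{g:\ |\det g|=1,\ \|g\|\le2^{\nu^2},\ \|g^{-1}\|\le2^{\nu^2}\}.
\]
A maximal $2^{-2\nu^2}$-separated subset $G_0\subset G$, for the operator norm, has at most $2^{4\nu^4}$ elements.

Let $W'=(1-1/\nu)W$, so that $\mu(W')>2$. Given a lattice $\Lambda$ of covolume $1$, let $Z$ be the set of $z\in W'$ for which $z+W'$ contains no nonzero point of $\Lambda$. If $z,z'\in Z$, then $z-z'\in z+W'$. So distinct points of $Z$ are incongruent modulo $\Lambda$, and $\mu(Z)\le1$.

Choose the $z_i$ independently and uniformly in $W'$. They all fall in $Z$ with probability at most $2^{-5\nu^4}$. Hence they can be chosen so that for each $g_0\in G_0$ there are $i$ and $p\in\Z^\nu\setminus\{0\}$ with $g_0p\in z_i+W'$. Here $\|p\|_2\le2\nu2^{\nu^2}$. If $\|g-g_0\|\le2^{-2\nu^2}$, then $\|gp-g_0p\|_2\le1/(5\nu)$, and so $gp\in z_i+W$.
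\end{proof}

\subsection{A colouring lemma}
Fix coordinates that are orthonormal for $|\cdot|$, and let $|x|_*$ be the maximum norm in these coordinates. Put $h=2\sqrt{\log d/d}$ and $\eta=d^{-1/5}$.

\begin{lemma}\label{lem:colour}
Let $y_1,\dots,y_N\in\R^d$ with $|y_i|\le1$ and $N\le d^5$. There is a Borel colouring of $\R^d$ with $\exp(O(d^{4/5}\log^2d))$ colours with the following property. If $x,x'$ have the same colour and $|x-x'|_*<64h$, then $|\langle x-x',y_i\rangle|\le\eta$ for all $i$.
\end{lemma}

\begin{proof}
We work in the orthonormal coordinates. Let $H=64h$ and $M=\lceil d^{1/5}\rceil$. A random choice shows that $(\Z/M\Z)^d$ is covered by at most $1+(1-1/M)^{-d}d\log M=\exp(O(d^{4/5}))$ translates $t+\{0,\dots,M-2\}^d$, with $t\in\Z^d$. The first colour of $x$ is the first such $t$ for which
\[
\lfloor x/H\rfloor\in t+Mu+\{0,\dots,M-2\}^d\quad\text{for some }u\in\Z^d .
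\]
Put $o(x)=H(t+Mu)$. Then $|x-o(x)|\le MH\sqrt d=128M\sqrt{\log d}$. Two points with the same first colour and $|x-x'|_*<H$ have $o(x)=o(x')$.

The second colour comes from the perceptron argument of Novikoff \cite{Nv}. Start from $v=x-o(x)$. As long as $|\langle v,y_i\rangle|>\eta/2$ for some $i$, take the least such $i$ and subtract $\pm\frac\eta2y_i$ from $v$, using the sign of $\langle v,y_i\rangle$. Each step lowers $|v|^2$ by at least $\eta^2/4$, so there are $O(d^{4/5}\log d)$ steps. The second colour is the sum $p(x)$ of the subtracted vectors. It takes at most $(2N+1)^{O(d^{4/5}\log d)}$ values. Finally $|\langle x-o(x)-p(x),y_i\rangle|\le\eta/2$ for all $i$, which gives the stated property.
\end{proof}

\subsection{Derivation of Theorem~\ref{thm:main}}
We work in a large dimension $m$. Let $\eps=m^{-1/6}$, $k=\lceil m^{5/6}\rceil$ and $d=m-k$, and write $\R^m=\R^d\times\R^k$.

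\subsubsection*{The norm}
Let $V_0=\{y\in V:|y|_*\le h\}$. The set $V\setminus V_0$ lies in $2d$ caps of the ball of radius $s_0$. Each cap has volume at most $(s_0^2-h^2)^{d/2}\le s_0^d/d^2$. Hence $\mu(V_0)\ge s_0^d/4\ge d^{-3}$.

Let $I=[-\frac1{640},\frac1{640}]^k$, and choose $\lambda$ so that
\[
W=[-\tfrac12,\tfrac12]\times\lambda\big(V_0\times\tfrac12I\big)\subset\R^{1+m}
\]
has volume $10$. Then $\lambda=1+O(\eps)$. Apply Lemma~\ref{lem:catch}, and write the $\R^d$-components of the points $z_i$ as $\lambda y_i$, with $y_i\in V_0$. Define
\[
K=V_0+\operatorname{conv}\{\pm y_i\}\subset2V_0,\qquad \cK=K\times I .
\]
Every lattice of covolume $1$ in $\R^{1+m}$ has a nonzero point in $[-1,1]\times\lambda\cK$.

Apply this to the lattice $\{(q/Q,\,Q^{1/m}(q\alpha-p)):q\in\Z,\ p\in\Z^m\}$. For large $Q$ we obtain $1\le q\le Q$ and $p$ with $\|q\alpha-p\|_\cK\le\lambda Q^{-1/m}$. Unless $\alpha$ is rational, $q\to\infty$ with $Q$. In all cases
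\begin{equation}\label{eq:rot}
\liminf_{q\to\infty}\ q^{1/m}\min_p\|q\alpha-p\|_\cK\le\lambda\qquad(\alpha\in\R^m).
\end{equation}

\subsubsection*{The map}
There are at most $d^5$ vectors $y_i$, and Lemma~\ref{lem:colour} uses fewer than $2^k$ colours. So we may view the colouring as a map $\psi\colon\R^d\to\{0,1\}^k$. Put
\[
\Psi(x)=\sum_{b\ge0}16^{-b-1}\psi(16^bx),\qquad \Phi(x,u)=(x,\ u+\Psi(x)\bmod1).
\]
Then $\Phi$ is a measure preserving bijection of $[0,1)^m$. Our map is $S=\Phi\circ T_m\circ\Phi^{-1}$.

\begin{proposition}\label{prop:slow}
For almost every $z$ and all $n\ge1$, we have $n^{1/m}\|S^nz-z\|_\cK\ge2-O(\eps)$.
\end{proposition}

\begin{proof}
Write $z=\Phi(x,u)$, $(x',u')=T_m^n(x,u)$ and $S^nz-z=(x'-x,\Delta)$. Choose $b\ge1$ with $16^{(b-1)m}\le n<16^{bm}$. Apply Lemma~\ref{lem:carry} in dimension $m$ with $j=4bm$. It shows that all coordinates of $16^b(u'-u)$ lie in $\Gamma$. Moreover,
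\begin{equation}\label{eq:Delta}
16^b\Delta\equiv16^b(u'-u)+\sum_{l\ge0}16^{-l-1}\big(\psi(16^{b+l}x')-\psi(16^{b+l}x)\big)\pmod{\Z^k}.
\end{equation}

\emph{Case 1: $x'=x$.} Then $\Delta\ne0$ and the coordinates of $16^b\Delta$ lie in $\Gamma$. So $\|16^b\Delta\|_\infty\ge1/8$.

\emph{Case 2: $\psi(16^bx')\ne\psi(16^bx)$.} In a coordinate where the two colours differ, the series in \eqref{eq:Delta} has absolute value between $\frac7{120}$ and $\frac8{120}$. Adding an element of $\Gamma$ leaves it at distance at least $\frac7{120}$ from $\Z$.

In both cases $\|\Delta\|_\infty\ge16^{-b}/20$. Hence $n^{1/m}\|\Delta\|_I\ge16^{b-1}\cdot640\cdot16^{-b}/20=2$.

\emph{Case 3: $x'\ne x$ and $\psi(16^bx')=\psi(16^bx)$.} Now choose $j$ with $2^{j-1}\le n<2^j$. Write $j=am+i$ with $0\le i<m$, and put $j'=ad+\min(i,d)$. The projection $\R^m\to\R^d$ kills some of the vectors $g_l$ of dimension $m$ and sends the others, in order, to the vectors $g_l$ of dimension $d$. It therefore maps $L_j+C_j$ into the $d$-dimensional set $L_{j'}+C_{j'}$. By Lemma~\ref{lem:carry} and \eqref{eq:Dinf},
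\[
w:=2^{j'/d}(x'-x)\in D_\infty .
\]
We have $0\le j'/d-j/m\le k/m$ and $4(b-1)\le j'/d\le\lceil j/m\rceil\le4b$. In particular $16^b(x'-x)=\beta w$ with $1\le\beta\le16$.

We claim that $\|w\|_K\ge2-O(\eta)$. If $|w|_*\ge4h$, this follows from $K\subset2V_0$. Otherwise Lemma~\ref{lem:colour}, applied to $16^bx$ and $16^bx'$, gives $|\langle w,y_i\rangle|\le\eta$ for all $i$. By \eqref{eq:trunc} there is $w_0\in D$ with $|w-w_0|\le1/d$. Then
\[
\max_{y\in K}\langle y,w_0\rangle\le\tfrac12|w_0|^2+\eta+\tfrac1d,\qquad
\langle w,w_0\rangle\ge|w_0|^2-\tfrac1d|w_0| .
\]
The claim follows because $|w_0|\ge2/3$. Finally,
\[
n^{1/m}\|x'-x\|_K\ge2^{(j-1)/m-j'/d}\|w\|_K\ge2^{-(k+1)/m}\big(2-O(\eta)\big)=2-O(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\rho_\cK$ and $\omega=\mu(\cK)^{1/m}$. Since $\cK\supset V_0\times I$, we have $\omega\ge1-O(\eps)$. Proposition~\ref{prop:slow} gives $\cB(\rho)\ge\omega(1-O(\eps))$, which proves the first inequality. Comparing this bound with Theorem~\ref{thm:known}(a) shows that $\omega\le1+O(\eps)$. By \eqref{eq:rot}, $\cH(\rho)\le\omega\lambda/2\le\frac12+O(\eps)$.
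\end{proof}

\section{Hurwitz constants in high dimension}\label{sec:rot}
\subsection{A lower bound for every norm}
\begin{proof}[Proof of Theorem~\ref{thm:MH}]
Let $B$ be the unit ball of $\rho$. An Auerbach basis gives a centred parallelepiped $U$ with $U\subset B\subset dU$. Put
\[
\sigma=\tfrac12(400d)^{-1/d},\qquad\sigma'=\sigma-\tfrac1{4d},\qquad Q_s=32^{ds},\qquad \kappa_s=\frac{Q_s^{-1-1/d}}{8d}.
\]
For large $d$ we have $\sigma'\ge\frac12(800d)^{-1/d}\ge\frac14$. For $q\ge1$ the set
\[
B(q,p)=\{\alpha:\rho(q\alpha-p)<\sigma q^{-1/d}\}
\]
has volume $q^{-d-1}/(400d)$. Let $E_s$ be the union of the $B(q,p)$ with $Q_{s-1}<q\le Q_s$.

Tile $\R^d$ by translates of $\kappa_sU$, called \emph{cells of level $s$}, so that each tiling refines the previous one. If $|q|\le Q_s$, then $\rho(q\alpha-p)$ varies by at most $Q_s^{-1/d}/(4d)$ on a cell of level $s$. Call such a cell $P$ \emph{good} if
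\begin{itemize}
\item[(i)] $\rho(q\alpha-p)\ge\frac14Q_s^{-1/d}$ whenever $\alpha\in P$, $(q,p)\ne0$ and $|q|\le Q_s$;
\item[(ii)] $\mu(P\cap E_{s+1})\le\frac12\mu(P)$.
\end{itemize}

\textbf{Claim 1:} Good cells exist.

Let $F$ be the set of $\alpha$ with $\rho(q\alpha-p)<\sigma Q_s^{-1/d}$ for some $p$ and some $1\le q\le Q_s$. The sets $F$ and $E_{s+1}$ are $\Z^d$-periodic, with densities at most $1/(400d)$ and $(\log32)/400$. So some cell of level $s$ satisfies (ii) and is not contained in $F$. It satisfies (i) for $q\ne0$, and also for $q=0$ once $s$ is large in terms of $\rho$.

\textbf{Claim 2:} If $P$ is good of level $s$, then $\mu(P\cap E_{s+2})<\frac14\mu(P)$.

Let $\alpha_0$ be the centre of $P$ and $Q=Q_s$. The norm $N(q,p)=\max(|q|/Q,\,Q^{1/d}\rho(q\alpha_0-p))$ on $\R^{1+d}$ has a unit ball of volume $2^{d+1}$. By Minkowski's second theorem, the successive minima of $\Z^{1+d}$ have product at most $1$. By (i) they are at least $1/4$, so they are at most $4^d$. Hence $\Z^{1+d}$ has a fundamental domain $\mathcal F$ on which $N\le(d+1)4^d\le8^d-1$.

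Let $X\ge32^dQ$. Consider the pairs $(q,p)$ with $X<q\le(1+1/d)X$ for which $B(q,p)$ meets $P$. They satisfy $p-q\alpha_0\in q\kappa_sU+Q^{-1/d}B$. On the disjoint sets $(q,p)+\mathcal F$, the first coordinate therefore stays in a fixed interval of length $2X/d$, and $p-q\alpha_0$ stays in
\[
\big((1+\tfrac1d)X\kappa_s+8^dd\,Q^{-1/d}\big)U\subset(1+\tfrac2d)X\kappa_sU .
\]
So there are at most $15X^{d+1}\mu(P)/d$ such pairs. Their sets $B(q,p)$ have total volume at most $15\mu(P)/(400d^2)$. Since $4d^2$ such ranges of $q$ cover $(Q_{s+1},Q_{s+2}]$, the claim follows.

Now consider the cells of level $s+1$ inside a good cell of level $s$. By (ii), at most half of them are contained in $E_{s+1}$. By Claim 2, fewer than half violate (ii). Choose one that does neither. All its points satisfy
\[
\rho(q\alpha-p)\ge\sigma'q^{-1/d}\qquad\text{for }Q_s<q\le Q_{s+1},
\]
so it is good. Iterating gives nested cells whose common point $\alpha$ has $r_\rho(\alpha)\ge\sigma'$.
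\end{proof}

\subsection{Rotations cannot imitate the odometer}
It remains to prove part 3 of Theorem~\ref{thm:odometer} for $\rho=\rho_V$. Let $t=1+\delta$ with $\delta>0$, and suppose that $r_\rho(\alpha)>1/t$. Write $v_Q(q,p)=tQ^{1/d}(q\alpha-p)$. Since $\mu(V)\le1$ and $\alpha$ is not rational, all sufficiently large real $Q$ satisfy
\begin{equation}\label{eq:hard}
\|v_Q(q,p)\|_V>2\qquad\text{whenever $(q,p)\ne0$ and $|q|\le Q$.}
\end{equation}
We first show that, at each scale, many return vectors lie close to a dilate of $\Z^d$. We then add up such vectors from sixteen scales to contradict \eqref{eq:hard}.

\begin{lemma}\label{lem:rigid}
For each $0<\eps<1/100$ there is $\delta>0$ such that the following holds when $d$ is large in terms of $\eps$. If $r_\rho(\alpha)>1/(1+\delta)$ and the integer $Q$ is large enough, there are $\theta\in[\frac12,1]$ and a set $Z\subset\{z\in\Z^d:|z|\le6\}$ with $\#Z\ge1.4^d$ such that each $z\in Z$ has an integer pair $\xi(z)=(q,p)$ with
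\[
|q|\le Q\qquad\text{and}\qquad|v_Q(\xi(z))-\theta z|\le2\eps .
\]
\end{lemma}

\begin{proof}
The periodic set $P=\{v_Q(q,p):0\le q<Q\}$ has density $t^{-d}$. Define $\lambda>1$ by $\lambda^d\mu(V)=2(d+1)t^d$. Then $\lambda\to t$ as $d\to\infty$, so we may assume that $\lambda$ is as close to $1$ as we need.

Let $P(y)=\{x\in P:y\in x+\lambda V\}$ and $n(y)=\#P(y)$. The mean of $n(y)$ is $2(d+1)$. By \eqref{eq:hard} at $\lambda^{-d}Q$, the values of $q$ for two points of $P(y)$ differ by more than $\lambda^{-d}Q$. Hence $n(y)\le\lambda^d+1$.

Call an ordered pair $x\ne x'$ \emph{close} if $|x-x'|^2\le2\lambda^2(1+1/d)$. We use Blichfeldt's inequality
\[
\sum_{x,x'\in P(y)}|x-x'|^2\le2n(y)\sum_{x\in P(y)}|x-y|^2\le2\lambda^2n(y)^2 .
\]
It shows that $P(y)$ contains at least $n(y)^2/(d+1)-n(y)$ close pairs. By convexity, the mean of this quantity is at least $1$. So there is $x\in P$ for which the set $S=\{x'-x:\ x'\in P\text{ close to }x\}$ satisfies
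\begin{equation}\label{eq:lens}
\sum_{v\in S}\mu(\Lambda_v)\ge1,\qquad\text{where }\Lambda_v=\lambda V\cap(v+\lambda V).
\end{equation}
No point belongs to more than $\lambda^d$ of the sets $\Lambda_v$.

Let $v\in S$. Then $|v|\le\frac32<2s_0$, while $v/2\notin V$ by \eqref{eq:hard}. So we can choose $w=w(v)\in D$ with $\langle v,w\rangle>|w|^2$, that is,
\begin{equation}\label{eq:near}
|v-w|^2<|v|^2-|w|^2 .
\end{equation}
Every $y\in\Lambda_v$ has $v-y\in\lambda V$, and hence $\langle y,w\rangle\ge(1-\lambda/2)|w|^2$. Thus $\Lambda_v$ lies in a cap that depends only on $w$ and has volume at most $(\lambda^2-(1-\lambda/2)^2|w|^2)^{d/2}$.

By Proposition~\ref{prop:cell}(a), the $l$-th shortest vector of $D$ has $|w|^d\ge l/d^5$. It follows that $\sum_{w\in D,\,|w|\le2}|w|^{-d}\le d^7$. So the $v$ with $|w(v)|^2\le2-\eps^2/2$ contribute to \eqref{eq:lens} at most
\[
d^7\max_{0\le u\le2-\eps^2/2}\Big[\lambda^2u\big(\lambda^2-(1-\tfrac\lambda2)^2u\big)\Big]^{d/2}.
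\]
At $\lambda=1$ the bracket equals $1-(2-u)^2/4\le1-\eps^4/16$. This contribution is therefore less than $1/2$ when $\delta$ is small and $d$ is large.

For the remaining $v$, \eqref{eq:near} gives $|v-w(v)|\le\eps$ and $|v|^2>2-\eps^2/2$. Hence
\[
\mu(\Lambda_v)\le(\lambda^2-|v|^2/4)^{d/2}\le0.505^{d/2},
\]
and there are at least $\frac12\,1.407^d$ such $v$. By \eqref{eq:hard} and \eqref{eq:compare} they are more than $2/3$ apart, so the $w(v)$ are distinct. At least $1.4^d$ of these lie in one piece of $D$. That piece is contained in a translate of $\theta\Z^d$, with $\theta=2^{i/d-1}$. Fix one such $v_0$, and let $Z$ consist of the vectors $(w(v)-w(v_0))/\theta$. The pair $\xi(z)$ is the one that represents $v-v_0\in P-P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odometer}, part 3]
There is an absolute constant $A\ge1$ with the following property. For all $\theta_1,\dots,\theta_{16}\in[\frac12,1]$ there are integers $1\le a_l\le A$ and $\Theta$ with
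\begin{equation}\label{eq:dirichlet}
|a_l20^{16-l}\theta_l-\Theta|\le10^{-3}\qquad(1\le l\le16).
\end{equation}
Indeed, it suffices to apply Dirichlet's theorem to the numbers $20^{l-16}/\theta_l$ with accuracy $10^{-3}20^{-16}$. Put $\eps=10^{-3}20^{-16}/A$, and take $\delta$ from Lemma~\ref{lem:rigid}.

Suppose that $r_\rho(\alpha)>1/(1+\delta)$. Take a large integer $Q$ and apply the lemma to $Q_l=20^{dl}Q$ for $1\le l\le16$. We obtain $\theta_l$, $Z_l$ and $\xi_l$, and we choose the $a_l$ as in \eqref{eq:dirichlet}.

The set $Z_1\times\dots\times Z_{16}$ has at least $1.4^{16d}>200^d$ elements. By Proposition~\ref{prop:cell}(a), the sum $z_1+\dots+z_{16}$ takes at most $1+d^596^d$ values on it. So two distinct tuples $(z_l)$ and $(z'_l)$ have the same sum. Put $\zeta_l=z_l-z_l'$ and $(q_l,p_l)=\xi_l(z_l)-\xi_l(z'_l)$. Then
\[
\sum_l\zeta_l=0,\qquad|\zeta_l|\le12,\qquad|q_l|\le2Q_l,\qquad|v_{Q_l}(q_l,p_l)-\theta_l\zeta_l|\le4\eps .
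\]
Let $(q,p)=\sum_la_l(q_l,p_l)$, so that $|q|\le32AQ_{16}$.

We check that $q\ne0$. Let $l$ be the last index with $\zeta_l\ne0$; the later terms of the sum vanish. Since $|\zeta_l|\ge2/3$, we have $(q_l,p_l)\ne0$. Also $\|v_{Q_l}(q_l,p_l)\|_V\le38$ by \eqref{eq:compare}. So \eqref{eq:hard} at $19^{-d}Q_l$ forces $|q_l|>19^{-d}Q_l$. The earlier terms contribute at most $32A\cdot20^{-d}Q_l$ to $q$, which is smaller when $d$ is large.

On the other hand,
\[
v_{Q_{16}}(q,p)=\sum_l\big(a_l20^{16-l}v_{Q_l}(q_l,p_l)-\Theta\zeta_l\big).
\]
By \eqref{eq:dirichlet}, this vector has Euclidean length at most $16(12+4)10^{-3}<1/3$. Hence $\|v_{Q_{16}}(q,p)\|_V<1$. But \eqref{eq:hard} at $32AQ_{16}$ gives $(32A)^{1/d}\|v_{Q_{16}}(q,p)\|_V>2$, which is impossible for large $d$. Therefore $\cH(\rho)\le1/(1+\delta)$.
\end{proof}

\end{document}
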